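\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{The exact tail condition for McKean-Vlasov equations\\ with jumps and locally Lipschitz coefficients}
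\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McKean-Vlasov equations with jumps whose local Lipschitz constants grow linearly are known to be well posed when the initial condition has an exponential moment. We determine exactly which initial conditions give well-posedness for this whole class: those with finite moments of all orders and $\int_1^\infty r^{-2}\log\Prob(|X_0|>r)\,dr=-\infty$. Sufficiency is proved in any dimension and for a larger class of coefficients. For every law with a convergent integral, we construct a bounded drift admitting two solutions. We also prove propagation of chaos, with a rate, under the same tail condition, and show that the exponent of the rate can really deteriorate with time.
\end{abstract}

\section{Introduction}

This paper identifies the initial laws for which McKean-Vlasov equations with locally Lipschitz coefficients are well posed, and proves propagation of chaos for these laws. For an ordinary SDE, local Lipschitz continuity gives uniqueness from any initial condition, because the solution can be stopped. A McKean-Vlasov equation cannot be localized in this way. Mass lying far away, where the Lipschitz constant is large, acts on every trajectory through the law. Indeed, \citet{Sch} showed that uniqueness can fail for a locally Lipschitz drift and a suitable random initial condition.

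For equations with jumps and globally Lipschitz coefficients, well-posedness is due to \citet{Gra}, and propagation of chaos with simultaneous jumps to \citet{ADF}. In the locally Lipschitz case, the usual remedy is to require an exponential moment of the local Lipschitz constant. This is done by \citet{BCC} for kinetic models, by \citet{GHM} for additive continuous noise, and in condition (A2$''$) of \citet{HHL} for locally monotone diffusions. The work closest to ours is that of \citet{Ern}. He treats equations with jumps whose drift and jump coefficients have linearly growing local Lipschitz constants, with a bounded Lipschitz diffusion coefficient, under the assumption $\E e^{a|X_0|}<\infty$.

Other uniqueness criteria rest on additional structure. Examples are the integrated monotonicity condition of \citet{HHL}, the Perron-Nagumo condition of \citet{LL}, and the two regimes of \citet{HLS}, in which either the Lipschitz constant in the state does not depend on the state, or the drift factorizes through the noise. The last authors note that no general theory is available without exponential integrability or a decoupled structure.

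Our first main result replaces exponential integrability by a necessary and sufficient condition. Suppose that the local Lipschitz constants grow like a weight $V$ satisfying a Lyapunov inequality. We prove (Theorem~\ref{thm:wp}) that
\[
dX_t=b(X_t,\mu_t)dt+\sigma(X_t,\mu_t)dW_t+\int_U g(X_{t-},\mu_t,u)\,\pi(dt,du),\qquad \mu_t=\cL(X_t),
\]
has a unique strong solution if $X_0$ has moments of all orders and
\[
\int_1^\infty\frac{\log \Prob(V(X_0)>r)}{r^2}\,dr=-\infty .
\]
The dimension is arbitrary, the drift may be superlinear, and $\sigma$ need be neither bounded nor globally Lipschitz. Conversely, let $V$ be a power weight. For \emph{every} initial law with a convergent integral, there is a bounded drift in our class, globally Lipschitz in the measure, for which uniqueness fails (Theorem~\ref{thm:non}). Together these results characterize the initial laws for which the conclusion of Erny's well-posedness theorem holds (Corollary~\ref{cor:iff}). For instance, a tail $\exp(-r/\log^\beta r)$ is allowed if and only if $\beta\le1$. The integral is the one in Beurling's quasi-analyticity theorem \citep[Chapter~VII]{Koo}, although we do not use that theory.

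As in \citet{BCC} and \citet{Ern}, the proof of sufficiency truncates the Lipschitz constant at a level depending on the distance between two solutions, and concludes by an argument of Osgood type. We combine this with a pathwise a priori bound, which propagates tails instead of moments. We also regularize the norm, in the spirit of Yamada and Watanabe, at the scale of the current distance. This handles jumps and a locally Lipschitz $\sigma$ together. The counterexample lets remote mass amplify small perturbations, an idea that goes back to \citet{Sch}. Here the law is prescribed and may have no atoms, so the drift has to compress the remote mass, push it, and expand it again.

Our second main result is propagation of chaos for the particle system of \citet{ADF} and \citet{Ern}, under the same tail condition and with an explicit rate (Theorem~\ref{thm:chaos}). For exponential tails the rate is a power of $N$ whose exponent depends on the time horizon, as in \citet{BCC} and \citet{Ern}. Proposition~\ref{prop:lower} shows that this dependence cannot be removed.

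\medskip
\noindent{\bf Organization.} Section~\ref{sec:wp} contains the well-posedness theorem and its converse. Section~\ref{sec:chaos} deals with the particle system. Two elementary lemmas are proved in the Appendix.

\subsection{Notation}

\begin{itemize}
\item $\cL(X)$ is the law of $X$, $m(h)=\int h\,dm$, and $\jp{x}=(1+|x|^2)^{1/2}$. Matrices carry the Hilbert-Schmidt norm.
\item $\cP_p$ is the set of probability measures on $\R^d$ with a finite moment of order $p$, and $W_p$ is its Wasserstein metric. A subset of $\cP_\infty=\bigcap_p\cP_p$ is \emph{bounded} if each moment is bounded on it.
\item We fix constants $p,k,L\ge1$ and a $C^2$ weight $V:\R^d\to[1,\infty)$ such that
\[
|x|\le LV(x)^k,\qquad V(x)+|\nabla V(x)|\le L\jp{x}^k .
\]
The main examples are $V(x)=\jp{x}^\alpha$ with $\alpha>0$.
\item We set $c_V(x,y)=(V(x)+V(y))|x-y|$. For a coupling $\gamma$ of two measures,
\[
w_p(\gamma)=\Big(\int|x-y|^p\,d\gamma\Big)^{1/p},\qquad w_V(\gamma)=\int c_V\,d\gamma .
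\]
\item The positive constants $C$ and $c$ may change at each occurrence. They may depend on the coefficients, the initial tail and the time horizon, but never on $n$, $j$, $\eps$, $h$ or $N$.
\end{itemize}

\section{Well-posedness of McKean-Vlasov equations}\label{sec:wp}

Let $W$ be a finite-dimensional Brownian motion and $\pi$ a Poisson measure on $\R_+\times U$ with intensity $dt\,\rho(du)$, where $\rho$ is $\sigma$-finite. Both are taken relative to a filtration $(\mathcal F_t)$, and $X_0$ is $\mathcal F_0$-measurable. We study the equation in $\R^d$
\begin{equation}\label{eq:mv}
dX_t=b(X_t,\mu_t)dt+\sigma(X_t,\mu_t)dW_t+\int_U g(X_{t-},\mu_t,u)\,\pi(dt,du),\qquad\mu_t=\cL(X_t),
\end{equation}
with measurable coefficients defined for $(x,m)\in\R^d\times\cP_p$. A \emph{solution} is a c\`adl\`ag adapted process satisfying \eqref{eq:mv} such that $\mu_t\in\cP_p$, the function $t\mapsto\mu_t(V)$ is locally bounded, and $|b|+|\sigma|^2+\int|g|\,d\rho$ is a.s.\ locally integrable along the path. State-dependent jump rates are obtained by taking $U=\R_+\times E$ and $g(x,m,(z,v))=\Phi(x,m,v)\un_{\{z\le f(x,m)\}}$. We write
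\[
\cA_mh(x)=b(x,m)\cdot\nabla h(x)+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(x,m)\nabla^2h(x)\big)+\int_U\big[h(x+g(x,m,u))-h(x)\big]\rho(du).
\]

\begin{assu}\label{as:growth}\
\begin{enumerate}
\item Lyapunov condition: for all $x$ and all $m\in\cP_p$ with $m(V)<\infty$, we have $g(x,m,\cdot)\in L^1(\rho)$ and
\[
\cA_me^{V}(x)\le L\big(V(x)+m(V)\big)e^{V(x)} .
\]
\item Polynomial growth: for every $q\ge1$ there is $k_q$ such that, for all $x$ and all $m\in\cP_\infty$,
\[
|b(x,m)|+|\sigma(x,m)|+\int_U|g(x,m,u)|^q\rho(du)\le k_q\big(V(x)^{k_q}+m(V^{k_q})\big).
\]
\end{enumerate}
\end{assu}

Given $x,y\in\R^d$, $m,m'\in\cP_\infty$ and a coupling $\gamma$ of $m$ and $m'$, put $\hat b=b(x,m)-b(y,m')$, define $\hat\sigma$ and $\hat g$ in the same way, and set
\[
\Lambda=V(x)+V(y)+m(V^k)+m'(V^k),\qquad \Delta=|x-y|+w_p(\gamma).
\]

\begin{assu}\label{as:lip}
The following hold for all such $x,y,m,m',\gamma$.
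\begin{enumerate}
\item Drift and diffusion:
\[
(x-y)\cdot\hat b+\tfrac12\max(1,p-1)|\hat\sigma|^2\le L\Lambda\Delta^2+L|x-y|\,w_V(\gamma).
\]
\item Jumps: $\int_U|\hat g|^q\,d\rho\le L\Lambda\Delta^q$ for $q\in\{1,p\}$.
\item Qualitative regularity: when $x,y,m,m'$ range over bounded sets, $|\hat b|+|\hat\sigma|\le K(\Delta+w_V(\gamma))$, where $K$ may depend on these sets in any way.
\end{enumerate}
\end{assu}

Since $W_p(m,m')\le w_p(\gamma)$, it is enough to check these bounds with $W_p$ in place of $w_p$.

\begin{ex}\label{ex:erny}
The coefficients of \citet{Ern}, which we call the \emph{class $\mathcal E$}, are those for which $d=p=1$, $\sigma$ is bounded and Lipschitz on $\R\times\cP_1$, $|b(x,m)|\le C(1+|x|)$, and, for some integer $k_0$,
\begin{gather}
\int_U|(x+g(x,m,u))^n-x^n|\,\rho(du)\le Cn(1+|x|^n)\qquad(n\ge1),\label{eq:E1}\\
|\hat b|+\int_U|\hat g|\,d\rho\le C\big(1+|x|+|y|+m(|\cdot|^{k_0})+m'(|\cdot|^{k_0})\big)\big(|x-y|+W_1(m,m')\big).\label{eq:E2}
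\end{gather}
Here $m,m'\in\cP_1$, and the right side of \eqref{eq:E2} is allowed to be infinite.

These coefficients satisfy our assumptions with $V(x)=\jp{x}$. Assumption~\ref{as:lip} is immediate. Letting $n\to\infty$ in \eqref{eq:E1} gives $|x+g|\le\max(1,|x|)$ $\rho$-a.e., and $n=1$ gives $\int|g|\,d\rho\le CV(x)$. This proves Assumption~\ref{as:growth}.2. It also gives $V(x+g)-V(x)\le\min(|g|,\sqrt2)$, hence $\cA_me^V\le CVe^V$. As no term $m(V)$ appears, \eqref{eq:path} below holds without its integral. So in this class the local boundedness of $\mu_t(V)$ is automatic.
\end{ex}

\begin{ex}
In any dimension, with $V(x)=\jp x$, the Lyapunov condition holds if
\[
x\cdot b(x,m)\le C\jp{x}\big(\jp{x}+m(V)\big),\qquad|\sigma(x,m)|^2+\int_U|g|e^{|g|}\,d\rho\le C\big(\jp{x}+m(V)\big).
\]
This allows confining polynomial drifts, an unbounded $\sigma$, and bounded outward jumps occurring at a linear rate. Moreover, Assumption~\ref{as:lip} lets the local Lipschitz constant of $\sigma$ grow like $\jp{x}^{1/2}$ in the presence of jumps. None of this is possible in the class $\mathcal E$.
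\end{ex}

We call a random variable $Q\ge1$ \emph{admissible} if it has finite moments of all orders and
\begin{equation}\label{eq:tail}
\int_1^\infty\frac{\log\Prob(Q>r)}{r^2}\,dr=-\infty\qquad(\log0=-\infty).
\end{equation}

\begin{ex}
A variable with an exponential moment is admissible. If $\Prob(Q>r)=\exp(-r/\log^\beta r)$ for large $r$, then $Q$ is admissible exactly when $\beta\le1$.

Admissible variables can be far less integrable than this. Let $r_1=100$, $r_{j+1}=e^{\sqrt{r_j}}$ and $\Prob(Q=r_{j+1})=e^{-r_j}$ for $j\geq1$, with the remaining mass at $1$. All moments are finite, and each interval $[r_j,r_{j+1})$ contributes at most $-1/2$ to \eqref{eq:tail}. So $Q$ is admissible, although $\E\exp(Q^s)=\infty$ for every $s>0$.
\end{ex}

\begin{thm}\label{thm:wp}
Suppose that Assumptions~\ref{as:growth} and~\ref{as:lip} hold and that $V(X_0)$ is admissible. Then \eqref{eq:mv} has a strong solution on $\R_+$, which is unique pathwise and in law.
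\end{thm}

\begin{thm}\label{thm:non}
Let $V(x)=\jp{x}^\alpha$ with $\alpha>0$. Let $X_0$ be any random variable in $\R^d$ such that $\E[|X_0|+V(X_0)]<\infty$ and $Q=V(X_0)$ does not satisfy \eqref{eq:tail}. Then there is a bounded $b:\R^d\times\cP_1\to\R^d$ with
\begin{equation}\label{eq:bnon}
|b(x,m)-b(y,m')|\le C\big(V(x)+V(y)\big)|x-y|+CW_1(m,m')
\end{equation}
such that $dX_t=b(X_t,\cL(X_t))dt$ has two solutions starting from $X_0$ with different laws.
\end{thm}

Such a drift, together with $\sigma=0$ and $g=0$, satisfies Assumptions~\ref{as:growth} and~\ref{as:lip}. For $d=\alpha=1$ it belongs to the class $\mathcal E$.

\begin{cor}\label{cor:iff}
Let $X_0$ be an integrable real random variable. Equation \eqref{eq:mv} has a unique strong solution for all coefficients in the class $\mathcal E$ if and only if
\[
\E|X_0|^n<\infty\ \text{ for all }n\qquad\text{and}\qquad\int_1^\infty\frac{\log\Prob(|X_0|>r)}{r^2}\,dr=-\infty .
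\]
\end{cor}

\begin{rem}
The necessity concerns the class of coefficients as a whole. A particular equation may be well posed for heavier tails, for example under the structural conditions of \citet{HLS}.
\end{rem}

We shall use \eqref{eq:tail} through quantiles. For $n\ge1$, set
\begin{equation}\label{eq:an}
\sfq_n=\inf\{r:\Prob(Q>r)\le e^{-n}\},\qquad a_n=n+\sfq_n .
\end{equation}
Both sequences are non-decreasing, and $\Prob(Q>\sfq_n)\le e^{-n}\le\Prob(Q\ge\sfq_n)$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:series}
Condition \eqref{eq:tail} is equivalent to $\sum_j2^j/\sfq_{2^j}=\infty$, and also to $\sum_n1/a_n=\infty$.
\end{lem}

In the rest of this section, $Q=V(X_0)$.

\subsection{A priori estimates for equation~\eqref{eq:mv}}

Fix $T>0$. For a measurable flow of measures $(m_t)_{t\le T}$, consider the frozen equation
\begin{equation}\label{eq:frozen}
dX_t=b(X_t,m_t)dt+\sigma(X_t,m_t)dW_t+\int_Ug(X_{t-},m_t,u)\,\pi(dt,du).
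\end{equation}

\begin{lem}\label{lem:apriori}
Grant Assumption~\ref{as:growth}. Let $X$ solve \eqref{eq:frozen}, with $C_0=\sup_{t\le T}m_t(V)<\infty$.
\begin{itemize}
\item[(i)] There is a random variable $\xi\ge0$ with $\Prob(\xi>s)\le e^{-s}$ for all $s\geq0$, such that
\begin{equation}\label{eq:path}
V(X_t)\le e^{Lt}\Big(V(X_0)+\xi+L\int_0^tm_s(V)\,ds\Big),\qquad t\le T.
\end{equation}
\item[(ii)] The variable $V^*=\sup_{t\le T}V(X_t)$ satisfies $V^*\le C(V(X_0)+\xi)$ and $\Prob(V^*>Ca_n)\le2e^{-n}$ for all $n$, where $C$ depends only on $L$, $T$ and $C_0$.
\item[(iii)] If $m_t(V)\le\sup_{s\le t}\E V(X_s)$ for all $t$, then $C_0$ is bounded in terms of $L$, $T$ and $\E V(X_0)$.
\end{itemize}
\end{lem}

\begin{proof}
If $H$ is $C^2$, increasing and concave on $[1,\infty)$, then
\begin{equation}\label{eq:concave}
\cA_m\big(H\circ e^V\big)\le H'(e^V)\,\cA_me^V .
\end{equation}
Taking $H(y)=y^\lambda$ with $0<\lambda\le1$ gives $\cA_me^{\lambda V}\le\lambda L(V+m(V))e^{\lambda V}$. By It\^o's formula,
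\[
S_t=\exp\Big(e^{-Lt}V(X_t)-V(X_0)-L\int_0^tm_s(V)\,ds\Big)
\]
is therefore a non-negative local supermartingale with $S_0=1$. The jumps may be compensated here: the negative part of the jump integrand is locally bounded by a multiple of $|g|$, and the Lyapunov inequality then controls its positive part.

Set $\xi=\log\sup_{t\le T}S_t$. The maximal inequality gives (i). Item (ii) follows from $V\ge1$ and \eqref{eq:an}. For (iii), take expectations in \eqref{eq:path}, use $\E\xi\le1$ and apply Gr\"onwall's lemma.
\end{proof}

\subsection{Stability and pathwise uniqueness for equation~\eqref{eq:mv}}

For $\eps\in(0,1]$, let $\phi_\eps(z)=(|z|^2+\eps^2)^{1/2}$ and $F=\phi_\eps^p$. With the notation of Assumption~\ref{as:lip} and $z=x-y$, define
\[
\cG_\eps(x,y,m,m')=\hat b\cdot\nabla F(z)+\tfrac12\operatorname{tr}\big(\hat\sigma\hat\sigma^*\nabla^2F(z)\big)+\int_U\big[F(z+\hat g)-F(z)\big]d\rho .
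\]
This is the drift of $F(X_t-Y_t)$ when $X$ and $Y$ solve frozen equations with the same noises. The following bound is proved in the Appendix.

\begin{lem}\label{lem:G}
Grant Assumption~\ref{as:lip} and write $\phi=\phi_\eps(z)$. Then
\begin{equation}\label{eq:G1}
\cG_\eps\le C\phi^{p-2}\big(\Lambda\Delta^2+|z|\,w_V(\gamma)\big)+C\Lambda\big(\phi^{p-1}\Delta+\Delta^p\big).
\end{equation}
In particular,
\begin{equation}\label{eq:G2}
\cG_\eps\le C\Lambda\phi^p+C\phi^{p-1}w_V(\gamma)\qquad\text{if }w_p(\gamma)\le5\eps .
\end{equation}
\end{lem}

\begin{prop}\label{prop:stab}
Grant the assumptions of Theorem~\ref{thm:wp}, and let $\mathcal K\subset\cP_\infty$ be bounded. For every $\delta>0$ there is $\eta>0$ with the following property. Let $X$ and $Y$ solve \eqref{eq:frozen} with the same $X_0,W,\pi$ and with $\mathcal K$-valued flows $(m_t)$ and $(m'_t)$, and set $u(t)=\|X_t-Y_t\|_{L^p}$. Suppose that for each $t\le T$ some coupling $\gamma_t$ of $m_t$ and $m'_t$ satisfies
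\begin{equation}\label{eq:coupl}
w_p(\gamma_t)\le u(t)+\eta,\qquad w_V(\gamma_t)\le\E c_V(X_t,Y_t)+\eta .
\end{equation}
Then $\sup_{t\le T}u(t)\le\delta$.
\end{prop}

\begin{proof}
Let $S=\sup_{t\le T}(V(X_t)+V(Y_t))$. By Lemma~\ref{lem:apriori}, every moment of $S$ is bounded and $\Prob(S>Ca_n)\le4e^{-n}$. All constants depend on the flows only through $\mathcal K$. The processes have no fixed time of discontinuity, so $u$ is continuous. Also $u(0)=0$. Let $t_n$ be the first time at which $u=4^{-n}$.

Fix $n\ge1$ such that $\eps:=4^{-n}\ge\eta$ and $t_{n-1}\le T$. Write $\phi_t=\phi_\eps(X_t-Y_t)$ and $K=\lceil3p\rceil$. For $t\le t_{n-1}$ we have $\|\phi_t\|_{L^p}\le5\eps$ and $w_p(\gamma_t)\le5\eps$. Split according to whether $S\le Ca_{Kn}$, and use the Cauchy-Schwarz inequality on the complement. Since $e^{3/2}>4$, this gives
\[
\E[S\phi_t^q]\le Ca_{Kn}\eps^q+Ce^{-Kn/2}\le Ca_{Kn}\eps^q,\qquad q\in\{1,p\}.
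\]
In particular $w_V(\gamma_t)\le Ca_{Kn}\eps$. Since $\Lambda\le CS$, \eqref{eq:G2} yields
\[
\E\,\cG_\eps(X_t,Y_t,m_t,m_t')\le Ca_{Kn}\eps^p .
\]
The local martingale in It\^o's formula for $\phi_t^p$ is a martingale, by Assumption~\ref{as:growth}.2 and the moment bounds. Hence
\[
(4\eps)^p\le\E\phi_{t_{n-1}}^p\le\E\phi^p_{t_n}+Ca_{Kn}\eps^p(t_{n-1}-t_n)\le(2\eps)^p+Ca_{Kn}\eps^p(t_{n-1}-t_n),
\]
so that $t_{n-1}-t_n\ge c/a_{Kn}$.

Choose $n_1\ge1$ with $4^{1-n_1}\le\delta$. By Lemma~\ref{lem:series} and monotonicity, $\sum_n1/a_{Kn}=\infty$. So there is $n_0$ with $\sum_{n=n_1}^{n_0}c/a_{Kn}>T$. Take $\eta=4^{-n_0}$. If $t_{n_1-1}\le T$, summing the lower bounds over $n_1\le n\le n_0$ gives a contradiction. Thus $u<4^{1-n_1}$ on $[0,T]$.
\end{proof}

\subsection{Existence and proof of Theorem~\ref{thm:wp}}

{\it Step 1: pathwise uniqueness.} Let $X$ and $Y$ solve \eqref{eq:mv} with the same $X_0,W,\pi$. By Lemma~\ref{lem:apriori}, their laws stay in a bounded subset of $\cP_\infty$ on $[0,T]$. The coupling $\gamma_t=\cL(X_t,Y_t)$ satisfies \eqref{eq:coupl} for every $\eta>0$. Hence $X=Y$.

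\medskip
{\it Step 2: the frozen equation.} Let $(m_t)$ take values in a bounded subset of $\cP_\infty$. Compose the coefficients of \eqref{eq:frozen} with the projection onto a ball. By Assumption~\ref{as:growth}.2, and by Assumption~\ref{as:lip} with the diagonal coupling, they become bounded and Lipschitz in $x$, uniformly in $t$, when $g$ is measured in $L^1(\rho)$. On short time intervals the Picard map is then a contraction for the norm $\E\sup_t|\cdot|$, as in \citet{Gra}.

Letting the radius grow gives a unique strong solution of \eqref{eq:frozen} up to an explosion time. The proof of \eqref{eq:path} applies up to that time and rules out explosion.

\medskip
{\it Step 3: approximation.} We delay the law, as is done for instance by \citet{HHL}. For $h\in(0,1]$ let $t_h=h\lfloor t/h\rfloor$, and let $X^h$ solve \eqref{eq:frozen} with $m_t=\cL(X^h_{t_h})$. Step~2 and Lemma~\ref{lem:apriori}(ii) define $X^h$ successively on the intervals $[ih,(i+1)h]$. By Lemma~\ref{lem:apriori}(ii) and (iii), every moment of $\sup_{t\le T}|X^h_t|$ is bounded uniformly in $h$.

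Assumption~\ref{as:growth}.2 gives $\E|X^h_t-X^h_{t_h}|\le C\sqrt h$. By interpolation, $X^h_t-X^h_{t_h}\to0$ in every $L^q$, uniformly in $t\le T$. The function $c_V$ is locally Lipschitz with a polynomially growing constant. Therefore, for any $\eta>0$, the couplings $\cL(X^h_{t_h},X^{h'}_{t_{h'}})$ satisfy \eqref{eq:coupl} for the pair $(X^h,X^{h'})$ once $h$ and $h'$ are small.

By Proposition~\ref{prop:stab}, $X^h_t$ converges in $L^p$ to some $Z_t$, uniformly in $t\le T$. By interpolation the convergence holds in every $L^q$. The flow $\mu_t=\cL(Z_t)$ is $W_p$-continuous and bounded in $\cP_\infty$.

\medskip
{\it Step 4: identification.} Let $X$ be the strong solution of \eqref{eq:frozen} with the flow $(\mu_t)$. For the couplings $\cL(X^h_{t_h},Z_t)$, both $w_p$ and $w_V$ tend to $0$ uniformly in $t$. Proposition~\ref{prop:stab}, applied to $(X^h,X)$, gives $X^h_t\to X_t$ in $L^p$. Hence $\cL(X_t)=\mu_t$, and $X$ is a strong solution of \eqref{eq:mv} on $[0,T]$.

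By Step~1, these solutions are consistent as $T$ varies. The law of the process just constructed depends only on $\cL(X_0)$. Any solution coincides with the one constructed from its own initial condition and noises, so uniqueness in law holds as well.\qed

\subsection{Proofs of Theorem~\ref{thm:non} and Corollary~\ref{cor:iff}}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
We first build a time-dependent radial equation with an external forcing. We then read both the time and the forcing from the law.

\medskip
{\it Step 1: a clock.} Choose $\chi\in C_c^\infty(\R^d)$ with $\E|\nabla\chi(X_0)|^2>0$, and $R\ge1$ such that $\chi$ is supported in $\{|x|<R\}$. Let $\varphi_t$ be the flow of $\nabla\chi$, and set $\vartheta(t)=\E\chi(\varphi_t(X_0))$. The derivative $\vartheta'(t)=\E|\nabla\chi(\varphi_t(X_0))|^2$ is continuous. It is positive, because a non-constant trajectory never meets a critical point.

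So $\vartheta|_{[0,1]}$ has a Lipschitz inverse $\vartheta^{-1}$, which we extend continuously to $\R$ by constants. The function $\sft(m)=\vartheta^{-1}(m(\chi))$ is $W_1$-Lipschitz, and $\sft(m)=t\wedge1$ whenever $m(\chi)=\vartheta(t)$.

Since \eqref{eq:tail} fails, $X_0$ is unbounded. We fix $R'$ such that $c_0=\Prob(R+1\le|X_0|\le R')>0$.

\medskip
{\it Step 2: the radial field.} For $j\ge1$, set
\[
\sfp_j=e^{-2^j},\qquad\lambda_j=\min(\sfq_{2^j},4^j),\qquad\tau_j=3\cdot2^j/\lambda_j,\qquad\ell_j=8^{-j},
\]
and define $R_j\geq0$ by $\jp{R_j}^\alpha=\sfq_{2^j}$. Then $R_j\uparrow\infty$, $\Prob(|X_0|\ge R_j)\ge\sfp_j$ and $\tau_j\ge3\cdot2^{-j}$. By Lemma~\ref{lem:series}, $t_j=2\sum_{i\ge j}\tau_i$ is finite and decreases to $0$. Since $\sfp_{j+1}=\sfp_j^2$, we can fix $J$ such that $t_J\le1$, $R_J\ge R'+2$ and
\begin{equation}\label{eq:J}
\sfp_j^3\le c_0\,\tau_{j+1}\ell_{j+1}\sfp_{j+1}/4\qquad(j\ge J).
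\end{equation}
From now on $j\ge J$. Split $[t_{j+1},t_j)$ into $I_j=[t_{j+1},t_{j+1}+\tau_j)$ and $I_j'=[t_{j+1}+\tau_j,t_j)$. Take $G\in C_c^\infty((0,1))$ with $0\le G\le1$ and $G=1$ on $[1/4,3/4]$, and put
\[
\Gamma_j(t)=3\cdot2^j\,G\big((t-t_{j+1})/\tau_j\big).
\]
This function is supported in $I_j$ and satisfies $|\Gamma_j'|\le C\lambda_j$ and $|\Gamma_j''|\le C8^j$.

Among the four grids $i\ell_j+4\ell_j\mathbb Z$, $0\le i\le3$, there is one whose trace $S_j$ on $[R_j,\infty)$ satisfies
\[
\Prob(E_j)\ge\sfp_j/4,\qquad\text{where }E_j=\Big\{|X_0|\in\bigcup_{s\in S_j}[s-\ell_j,s]\Big\}.
\]
Let $v$ be the $1$-Lipschitz function with $v(y)=-y$ on $[-1,1]$ and $v=0$ outside $(-2,2)$. Define
\[
v_j(r)=\sum_{s\in S_j}\ell_j\,v\big((r-s)/\ell_j\big),\qquad\beta(t,r)=\sum_{j\ge J}\Gamma_j'(t)v_j(r).
\]
Each $v_j$ is $1$-Lipschitz, is bounded by $\ell_j$, and vanishes on $[0,R_j-1]$. Thus on $I_j$ we have $|\beta|\le C2^{-j}$ and $|\partial_t\beta|\le C$. It follows that $\beta$ is bounded, and Lipschitz in $t\in\R_+$ uniformly in $r$. Since $\lambda_j\le\jp{R_j}^\alpha$, we also have $|\partial_r\beta|\le C\jp{r}^\alpha$. Finally, $\beta$ vanishes for $t\ge1$ and for $r\le R'+1$.

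\medskip
{\it Step 3: a monotone map with two fixed points.} Let $\kappa(r)=\min(1,(r-R)_+)$. For a measurable $\delta:\R_+\to[0,1]$, let $r^\delta$ solve
\[
\dot r_t=\beta(t,r_t)+\kappa(r_t)\delta(t),\qquad r_0=|X_0|,
\]
and set $\cT\delta(t)=\min(1,\E[r^\delta_t-r^0_t])$. The right side of the equation is bounded, and locally Lipschitz in $r$ uniformly in $t$. By scalar comparison, $r^\delta$ is non-decreasing in $\delta$. So $\cT$ is order preserving and $\cT\delta$ takes values in $[0,1]$. By Gr\"onwall's lemma and dominated convergence, $\cT$ preserves pointwise convergence of sequences. Clearly $\cT0=0$. Put
\[
\eta_j=\ell_j\Big(\int_{I_j}e^{\Gamma_j(t)}dt\Big)^{-1}\le\frac{2\ell_j}{\tau_j}\sfp_j^3\le\sfp_j^3,\qquad\eta_j'=\frac{\ell_j\sfp_j}{4},\qquad\underline\delta=\sum_{j\ge J}\big(\eta_j\un_{I_j}+\eta_j'\un_{I_j'}\big).
\]
We claim that $\cT\underline\delta\ge\underline\delta$.

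First let $t\in I_j$. If $R+1\le|X_0|\le R'$, the path $r^{\underline\delta}$ stays in $[R+1,R'+1]$ up to time $1$, and there $\beta=0$ and $\kappa=1$. On this event,
\[
r_t^{\underline\delta}-r^0_t=\int_0^t\underline\delta(t')\,dt'\ge\tau_{j+1}\eta'_{j+1}.
\]
By \eqref{eq:J}, $\cT\underline\delta(t)\ge\sfp_j^3\ge\eta_j$.

To treat $I_j'$, we compare with the smaller forcing $\delta_j=\eta_j\un_{I_j}$. On each $I_i$, the unforced motion is the flow of $v_i$ evaluated at time $\Gamma_i(t)$, so it returns to its starting point. Hence $r^0_{t_i}$ does not depend on $i$, and it equals $|X_0|$ by continuity at $0$. Moreover $r^{\delta_j}=r^0$ up to time $t_{j+1}$. On $E_j$, let $s\in S_j$ be such that $|X_0|\in[s-\ell_j,s]$. For $t\in I_j$,
\[
r^0_t=s+(|X_0|-s)e^{-\Gamma_j(t)},\qquad r_t^{\delta_j}=r^0_t+\eta_je^{-\Gamma_j(t)}\int_{t_{j+1}}^te^{\Gamma_j(t')}dt' .
\]
Indeed, both expressions stay in $[s-\ell_j,s+\ell_j]$, where $v_j(r)=s-r$ and $\kappa=1$, and they solve the corresponding linear equations. So $r^{\delta_j}-r^0=\ell_j$ at the end of $I_j$, and this remains true on $I_j'$. Therefore $\cT\underline\delta\ge\cT\delta_j\ge\ell_j\Prob(E_j)\ge\eta_j'$ on $I_j'$. This proves the claim.

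The iterates $\cT^n\underline\delta$ now increase to a fixed point $\delta^*\ge\underline\delta$ of $\cT$, which is not zero.

\medskip
{\it Step 4: the drift.} The function $M(t)=\E[r^0_t\vee R]$ is Lipschitz, and constant for $t\ge1$. Define
\begin{align*}
\sfd(m)&=\min\Big(1,\big(m(|\cdot|\vee R)-M(\sft(m))\big)_+\Big),\\
b(x,m)&=\nabla\chi(x)+\big[\beta(\sft(m),|x|)+\kappa(|x|)\,\sfd(m)\big]\frac{x}{|x|}.
\end{align*}
The bracket vanishes for $|x|\le R$, and $\sft$ and $\sfd$ are $W_1$-Lipschitz. By Step~2, $b$ is bounded and satisfies \eqref{eq:bnon}.

For $\delta\in\{0,\delta^*\}$, set $X_t=\varphi_t(X_0)$ if $|X_0|<R$, and $X_t=r_t^\delta X_0/|X_0|$ otherwise. The regions $\{|x|<R\}$ and $\{|x|\ge R\}$ are preserved, and $r^\delta=r^0$ when $|X_0|<R$. Hence $\mu_t=\cL(X_t)$ satisfies
\[
\mu_t(\chi)=\vartheta(t),\qquad\mu_t(|\cdot|\vee R)-M(t)=\E[r^\delta_t-r_t^0].
\]
This gives $\sft(\mu_t)=t\wedge1$ and $\sfd(\mu_t)=\cT\delta(t)=\delta(t)$. So $\dot X_t=b(X_t,\mu_t)$ for both choices of $\delta$. The two laws differ, because $\sfd$ distinguishes them.
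\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Since $|x|\le\jp{x}\le|x|+1$, the stated condition means that $\jp{X_0}$ is admissible. Sufficiency follows from Example~\ref{ex:erny} and Theorem~\ref{thm:wp}. If the integral converges, Theorem~\ref{thm:non} with $\alpha=1$ gives non-uniqueness.

Suppose finally that $\E|X_0|^{k_0}=\infty$ for some $k_0$. Then \eqref{eq:E2} says nothing about the translates of $\mu_0=\cL(X_0)$, and it is satisfied by
\[
b(x,m)=\min\big(1,W_1(m,\mu_0)^{1/2}\big)\,\un_{\{m(|\cdot|^{k_0})=\infty\}},\qquad\sigma=0,\qquad g=0 .
\]
Each solution of $\dot y=\min(1,\sqrt y)$ with $y_0=0$ gives a solution $X_0+y_t$ of \eqref{eq:mv}, so uniqueness fails.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

In this section $p=1$. We consider the system with simultaneous jumps of \citet{ADF} and \citet{Ern}. Let $U=\R_+\times E^{\mathbb N^*}$ and $\rho=dz\,\nu(dv)$, where $E$ is a measurable space and $\nu$ is $\sigma$-finite and invariant under finite permutations. For $u=(z,v)$, write
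\[
g^i(x,m,u)=\Psi(x,m,v^i)\un_{\{z\le f(x,m)\}},\qquad\theta^{ij}(x,y,m,u)=\Theta(y,x,m,v^j,v^i)\un_{\{z\le f(y,m)\}},
\]
and set $g=g^1$ and $\theta=\theta^{21}$. Given independent copies $(W^i,\pi^i)$ of $(W,\pi)$, the particles solve
\begin{align}
dX^{N,i}_t={}&b(X^{N,i}_t,\mu^N_t)dt+\sigma(X^{N,i}_t,\mu^N_t)dW^i_t+\int_Ug^i(X^{N,i}_{t-},\mu^N_{t-},u)\,\pi^i(dt,du)\nonumber\\
&+\frac1N\sum_{j\ne i}\int_U\theta^{ij}(X^{N,i}_{t-},X^{N,j}_{t-},\mu^N_{t-},u)\,\pi^j(dt,du),\qquad1\le i\le N,\label{eq:part}
\end{align}
where $\mu^N_t=N^{-1}\sum_j\delta_{X^{N,j}_t}$. The limit system is
\begin{equation}\label{eq:lim}
d\bar X^i_t=(b+\bar\theta)(\bar X^i_t,\bar\mu_t)dt+\sigma(\bar X^i_t,\bar\mu_t)dW^i_t+\int_Ug^i(\bar X^i_{t-},\bar\mu_t,u)\,\pi^i(dt,du),
\end{equation}
where $\bar\mu_t=\cL(\bar X^i_t)$ and $\bar\theta(x,m)=\iint\theta(x,y,m,u)\,\rho(du)\,m(dy)$.

\begin{assu}\label{as:chaos}\
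\begin{enumerate}
\item The coefficients $b,\sigma,g$ satisfy Assumptions~\ref{as:growth} and~\ref{as:lip}.
\item Either $\Theta=0$, or $V$ is Lipschitz and
\[
\|\theta(x,y,m,\cdot)\|_{L^1(\rho)}+\|\theta(x,y,m,\cdot)\|_{L^\infty(\rho)}\le L\big(V(x)+V(y)\big),
\]
\begin{multline*}
\|\theta(x,y,m,\cdot)-\theta(x',y',m',\cdot)\|_{L^1(\rho)}\le L\big(|x-x'|+|y-y'|+W_1(m,m')\big)\\
\times\big(V(x)+V(x')+V(y)+V(y')+m(V^k)+m'(V^k)\big).
\end{multline*}
\item Each of the families $(X^{N,i}_0)_{i\le N}$ and $(\bar X^i_0)_{i\ge1}$ is i.i.d., and the pairs $(X^{N,i}_0,\bar X^i_0)_{i\le N}$ are exchangeable. The variables $V(\bar X^1_0)$ and $V(X^{N,1}_0)$, $N\ge1$, are stochastically dominated by one admissible variable $Q$.
\end{enumerate}
\end{assu}

This covers the setting of \citet{Ern}, with $V(x)=\jp{x}$ and $Q$ having an exponential tail. Indeed, his growth condition on $\Theta$ gives
\[
\int_U|(x+\theta)^n-x^n|\,d\rho\le Cn(1+|x|^n+|y|^n).
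\]
The case $n=1$ is our $L^1$ bound, and letting $n\to\infty$ gives $|x+\theta|\le\max(1,|x|,|y|)$ $\rho$-a.e.

Under Assumption~\ref{as:chaos}, $|\bar\theta(x,m)|\le L(V(x)+m(V))$. Integrating the Lipschitz bound on $\theta$ against a coupling $\gamma$ gives
\[
|\bar\theta(x,m)-\bar\theta(y,m')|\le C\Lambda\Delta+Lw_V(\gamma).
\]
So $(b+\bar\theta,\sigma,g)$ satisfies Assumptions~\ref{as:growth} and~\ref{as:lip}, with a larger $L$. By Theorem~\ref{thm:wp}, \eqref{eq:lim} is well posed and the $\bar X^i$ are i.i.d.

Let $(a_n)$ be associated with $Q$ by \eqref{eq:an}. With the convention $\max\emptyset=0$, define
\[
\delta_N=\E|X^{N,1}_0-\bar X^1_0|+N^{-1/(d+2)},\qquad\sfn_A(\delta)=\max\Big\{n\ge1:\sum_{n\le j\le\log(1/\delta)}\frac1{a_j}\ge A\Big\}.
\]
By Lemma~\ref{lem:series}, $\sfn_A(\delta)\to\infty$ as $\delta\to0$, for every $A>0$.

\begin{thm}\label{thm:chaos}
Under Assumption~\ref{as:chaos}, the system \eqref{eq:part} has a unique strong solution. For every $T>0$ there are $A,C>0$ such that, for all $N$,
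\[
\E\sup_{t\le T}\big|X^{N,1}_t-\bar X^1_t\big|\le C\,2^{-\sfn_A(\delta_N)/80}.
\]
In particular, if $\E|X^{N,1}_0-\bar X^1_0|\to0$, the left side tends to $0$. For each $l$, the law of $(X^{N,1},\dots,X^{N,l})$ then converges to $\cL(\bar X^1)^{\otimes l}$.
\end{thm}

\begin{rem}
If $Q$ has an exponential moment, then $a_n\le Cn$ and the bound is at most $C\delta_N^{c}$. If $\Prob(Q>r)\le e^{-r/\log r}$ for large $r$, then $a_n\le Cn\log(n+1)$, and for small $\delta_N$ the bound is at most $C\exp(-(\log(1/\delta_N))^{c})$. In both cases $c>0$ depends on $T$. We have not optimized the constants, and we do not claim that the rate is optimal for tails lighter than exponential.
\end{rem}

For exponential tails, the exponent must in general decay at least exponentially with the time horizon.

\begin{prop}\label{prop:lower}
There are a drift in the class $\mathcal E$ and an initial law with an exponential moment such that, with $\sigma=0$, $\Psi=\Theta=0$ and $X^{N,i}_0=\bar X^i_0$,
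\[
\liminf_{N\to\infty}\,N^{2^{-l}}\,\E\big|X^{N,1}_{4l+1}-\bar X^1_{4l+1}\big|>0\qquad\text{for every integer }l\ge1 .
\]
\end{prop}

The proof of Theorem~\ref{thm:chaos} needs a priori estimates that are uniform in $N$. From now on we write $X^i$ for $X^{N,i}$.

\begin{lem}\label{lem:part}
Under Assumption~\ref{as:chaos}, \eqref{eq:part} has a unique strong solution. Moreover, $V^*_N=\sup_{t\le T}V(X^1_t)$ satisfies:
\begin{itemize}
\item[(i)] $\sup_N\E(V_N^*)^q<\infty$ for all $q\geq1$;
\item[(ii)] $\Prob(V_N^*>Ca_n)\le C(e^{-n}+N^{-1})$ for all $n$ and $N$.
\end{itemize}
\end{lem}

\begin{proof}
The couplings $N^{-1}\sum_j\delta_{(x_j,y_j)}$ show that the coefficients of \eqref{eq:part} are locally Lipschitz on $(\R^d)^N$, with the jumps measured in $L^1(\rho)$. As in Step~2 of the proof of Theorem~\ref{thm:wp}, there is a unique strong solution up to explosion.

Let $V_q=(V+q)^q$ with $q\geq1$. The function $H(y)=(\log y+q)^q$ is concave on $[1,\infty)$, so \eqref{eq:concave} gives $\cA_mV_q\le C_q(V_q+m(V_q))$. By Assumption~\ref{as:chaos}.2,
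\[
\int_U\big|V_q(x+\theta(x,y,m,u)/N)-V_q(x)\big|\,\rho(du)\le \frac{C_q}{N}\big(V_q(x)+V_q(y)\big).
\]
After enlarging $C_q$, the drift of $V_q(X^i_t)$ is thus at most $C_q(V_q(X^i_t)+\mu^N_t(V_q))$. Therefore
\[
e^{-3C_qt}\big(V_q(X^i_t)+\mu_t^N(V_q)\big)
\]
is a non-negative local supermartingale. Hence $\Prob(\sup_{t\le T}V_q(X^i_t)>r)\le C'_q/r$, uniformly in $N$. This excludes explosion, and it proves (i) because $q$ is arbitrary.

For (ii), let $\tau=\inf\{t:\max_jV(X^j_t)>N\}$. The last bound gives $\Prob(\tau\le T)\le C/N$. Before $\tau$, the simultaneous jumps have size at most $2L$. So they add at most $C(V(X^i_t)+\mu^N_t(V))e^{V(X^i_t)}$ to the drift of $e^{V(X^i_t)}$. The proof of \eqref{eq:path}, stopped at $\tau$, provides variables $\xi^i\geq0$ with $\Prob(\xi^i>s)\le e^{-s}$ such that, on $\{\tau>T\}$,
\[
V(X^i_t)\le C\Big(V(X^i_0)+\xi^i+\int_0^t\mu^N_s(V)\,ds\Big),\qquad t\le T .
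\]
Average over $i$, apply Gr\"onwall's lemma and substitute back. With $\bar\xi=N^{-1}\sum_i\xi^i$, we obtain
\[
V_N^*\le C\big(V(X_0^1)+\xi^1+\mu_0^N(V)+\bar\xi\big)\qquad\text{on }\{\tau>T\}.
\]
By convexity $\E e^{\bar\xi/2}\le2$, so $\Prob(\bar\xi>2n)\le2e^{-n}$. By Chebyshev's inequality, $\Prob(\mu^N_0(V)>\E Q+1)\le C/N$. Together with \eqref{eq:an}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The distance between the measures is now random, so we run the argument of Proposition~\ref{prop:stab} pathwise, on an event of large probability. The pairs $(X^i,\bar X^i)$ are exchangeable, by uniqueness and the symmetry of $\nu$. Set
\[
D^i_t=X^i_t-\bar X^i_t,\qquad Z_t=\frac1N\sum_i|D^i_t|,\qquad\zeta_t=W_1\Big(\frac1N\sum_i\delta_{\bar X^i_t},\bar\mu_t\Big).
\]
Let $\gamma_t$ be a $W_1$-optimal coupling of $\mu_t^N$ and $\bar\mu_t$, so that $w_1(\gamma_t)\le Z_t+\zeta_t$. Theorem~1 of \citet{FG} implies that the empirical measure of $N$ independent samples of $m$ is at expected $W_1$-distance at most $C_d\,m(|\cdot|^3)^{1/3}N^{-1/(d+2)}$ from $m$. Thus $\E\zeta_t\le C\delta_N$.

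The letter $\Pi$ denotes non-negative random variables, changing from line to line, all of whose moments are bounded uniformly in $t\le T$, $i$, $N$ and $\eps$. By Lemmas~\ref{lem:apriori} and~\ref{lem:part}, every polynomial in $V(X^i_t)$, $V(\bar X^i_t)$ and the moments of $\mu_t^N$ and $\bar\mu_t$ is bounded by such a variable.

Let $n_0=\lfloor\log(1/\delta_N)/20\rfloor$ and $n_1=\lfloor\sfn_A(\delta_N)/20\rfloor$, with $A$ to be chosen. If $n_1=0$, the result follows from the moment bounds. So we assume $1\le n_1\le n_0$.

\medskip
{\it Step 1: It\^o's formula.} Let $\cG_\eps$ be built from $(b+\bar\theta,\sigma,g)$. We have $|\nabla\phi_\eps|\le1$ and $0\le\nabla^2\phi_\eps\le\eps^{-1}I$. Expand the simultaneous jumps to second order and add the missing term $j=i$. This shows that the drift $B^i_t$ of $\phi_\eps(D^i_t)$ satisfies
\begin{equation}\label{eq:B}
B^i_t\le\cG^i_t+\frac{\Pi}{N\eps},\qquad\text{where }\cG^i_t:=\cG_\eps(X^i_t,\bar X^i_t,\mu^N_t,\bar\mu_t)\le\frac\Pi\eps .
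\end{equation}
Write
\[
Y_t:=\frac1N\sum_i\phi_\eps(D^i_t)=Y_0+\int_0^t\frac1N\sum_iB^i_s\,ds+M_t .
\]
Then $Z\le Y\le Z+\eps$. In the martingale $M$, the integrand of $W^j$ is at most $\Pi/N$. The integrand of the compensated measure of $\pi^j$ is bounded by
\[
\frac1N\Big(|g^j(X^j,\mu^N,u)|+|g^j(\bar X^j,\bar\mu,u)|+\frac1N\sum_{i\ne j}|\theta^{ij}(X^i,X^j,\mu^N,u)|\Big),
\]
whose $L^2(\rho)$-norm is at most $\Pi/N$. By orthogonality and Doob's inequality, $\E\sup_{t\le T}M_t^2\le C/N$.

\medskip
{\it Step 2: the drift at one scale.} Fix $n_1\le n\le n_0$ and $\eps=4^{-n}$. Then
\[
N^{-1}\le\delta_N\le e^{-20n}\le\eps^{14}.
\]
By Lemmas~\ref{lem:apriori} and~\ref{lem:part}, there is $C_1\ge1$ such that $R=C_1a_{20n}$ satisfies $\Prob(V(X^i_t)\vee V(\bar X^i_t)>R)\le C\eps^{14}$. The Cauchy-Schwarz inequality under $\gamma_t$ gives
\begin{align*}
w_V(\gamma_t)&\le2Rw_1(\gamma_t)+\Xi_t,\qquad\text{where }\Xi_t=\Pi\,\big(\mu^N_t(V>R)+\bar\mu_t(V>R)\big)^{1/2},\\
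\mu^N_t(V^k)&\le\bar\mu_t(V^k)+\Pi'_t\,w_1(\gamma_t)^{1/2},
\end{align*}
with $\Pi'_t$ a variable of type $\Pi$. Note that $\E\Xi_t\le C\eps^7$. By Markov's inequality, the event
\[
G^i_t=\big\{V(X^i_t)\vee V(\bar X^i_t)\le R,\ \ \zeta_t\le\eps,\ \ \Xi_t\le\eps,\ \ \Pi_t'\le\eps^{-1/2}\big\}
\]
has probability at least $1-C\eps^6$.

On $G^i_t\cap\{Z_t\le4\eps\}$ we have $w_1(\gamma_t)\le5\eps$, $\Lambda\le CR$ and $w_V(\gamma_t)\le CR\eps$. There \eqref{eq:G2} gives $\cG^i_t\le CR\phi_\eps(D^i_t)$. Off $G^i_t$ we use the crude bound in \eqref{eq:B}. Consequently, on $\{Z_t\le4\eps\}$,
\begin{equation}\label{eq:drift}
\frac1N\sum_iB^i_t\le C_2a_{20n}\eps+H_t,\qquad\text{where }H_t=\frac1N\sum_i\frac{\Pi}{\eps}\Big(\un_{(G^i_t)^c}+\frac1N\Big).
\end{equation}
The constant $C_2$ does not depend on $A$, and $\E H_t\le C\eps^2$ by the Cauchy-Schwarz inequality. Hence the event
\[
\Omega_n=\Big\{\int_0^TH_t\,dt+2\sup_{t\le T}|M_t|\le\eps\Big\}
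\]
has probability at least $1-C4^{-n}$.

\medskip
{\it Step 3: crossing the scales.} Let $\Omega_*=\{Z_0\le4^{-n_0}\}\cap\bigcap_{n=n_1}^{n_0}\Omega_n$. Since $\E Z_0\le\delta_N$, we have $\Prob(\Omega_*^c)\le C4^{-n_1}$. Let $\tau_n=\inf\{t:Z_t>4^{-n}\}$, and consider a point of $\Omega_*$ at which $\tau_{n_1-1}\le T$.

Fix $n_1\le n\le n_0$ and $\eps=4^{-n}$. With the convention $Y_{0-}=Y_0$, we have $Y_{\tau_n-}\le2\eps$ and $Y_{\tau_{n-1}}\ge4\eps$. Moreover $Z_t\le4\eps$ for $t<\tau_{n-1}$. By \eqref{eq:drift} and the definition of $\Omega_n$,
\[
2\eps\le C_2a_{20n}\eps\,(\tau_{n-1}-\tau_n)+\eps .
\]
Summing the resulting lower bounds on $\tau_{n-1}-\tau_n$ gives
\[
C_2T\ge\sum_{n=n_1}^{n_0}\frac1{a_{20n}}\ge\frac1{20}\sum_{j=20n_1}^{20n_0+19}\frac1{a_j}\ge\frac A{20}.
\]
We choose $A=21C_2T$, which makes this impossible. So $\sup_{t\le T}Z_t\le4^{1-n_1}$ on $\Omega_*$. The Cauchy-Schwarz inequality on $\Omega_*^c$ then gives $\E\sup_{t\le T}Z_t\le C2^{-n_1}$.

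\medskip
{\it Step 4: one particle.} Let $\Delta_t=|D^1_t|+w_1(\gamma_t)$, and now take $\eps=2^{-n_1/4}$. We have $N^{-1}\le\delta_N\le\eps^4$. By Step~3 and exchangeability, $\E\Delta_t\le C\eps^4$. Writing $\Pi\Delta_t=(\Pi\Delta_t^{1/2})\Delta_t^{1/2}$, we obtain $\E[\Pi\Delta_t]\le C\eps^2$.

By \eqref{eq:G1} and \eqref{eq:B}, $B^1_t\le\Pi(\Delta_t+N^{-1})/\eps$, and this bound has expectation at most $C\eps$. Assumption~\ref{as:lip} and the bound $|\hat b|\le\Pi$ give
\[
|\hat\sigma|^2+\int_U|\hat g|\,d\rho\le\Pi\Delta_t
\]
for the differences of the coefficients of $X^1$ and $\bar X^1$. The martingale part of $\phi_\eps(D^1)$ has three terms, whose expected suprema are bounded as follows:
\begin{itemize}
\item by $C\eps$ for the Brownian term, using Doob's inequality;
\item by $C\eps^2$ for the compensated jumps of $\pi^1$, using their total variation;
\item by $CN^{-1/2}$ for the compensated simultaneous jumps, using orthogonality.
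\end{itemize}
Since $\E\phi_\eps(D^1_0)\le\delta_N+\eps$, we conclude that
\[
\E\sup_{t\le T}|D^1_t|\le C\eps\le C2^{-\sfn_A(\delta_N)/80}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Prob(X_0=2^j)=\sfp_j=e^{-2^j}$ for $j\ge1$, with the remaining mass at $0$. Then $\E e^{X_0/2}<\infty$. With $v(y)=\min(y,1-y)_+$, set
\[
b(x,m)=\sum_{j\ge1}2^jv(x-2^j)+\sfd(m),\qquad\sfd(m)=\min\Big(1,\Big(\int y\,m(dy)-\E X_0\Big)_+\Big).
\]
This drift belongs to the class $\mathcal E$, and the limit processes are constant in time. Since $b\ge0$, all particles move to the right, and $\sfd_t=\sfd(\mu^N_t)$ is non-decreasing.

Let $J$ be the largest integer with $\sfp_J\ge N^{-1/2}$. Consider the event on which $\sfd_0\ge N^{-1/2}$ and $\mu_0^N(\{2^j\})\ge\sfp_j/2$ for all $1\le j\le J$. By the central limit theorem, the probability of the first condition has a positive limit. By Chebyshev's inequality, the second fails with probability at most $4JN^{-1/2}$, which tends to $0$. We work on this event, where $\sfd_0\ge\sfp_{J+1}/4$.

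Suppose that $\sfd_t\ge\sfp_{j+1}/4$ for some $1\le j\le J$, and write $R=2^j$. After time $t$, the displacement $y$ of a particle started at $R$ satisfies $\dot y\ge Ry+e^{-2R}/4$ as long as $y\le1/2$. Since $e^{-2R}(e^{4R}-1)/(4R)\ge1$, the displacement is at least $1/2$ at time $t+4$. Therefore $\sfd_{t+4}\ge\sfp_j/4$.

By induction, for $l\le J$,
\[
\sfd_{4l}\ge\tfrac14\sfp_{J+1-l}=\tfrac14(\sfp_J^2)^{2^{-l}}\ge\tfrac14N^{-2^{-l}}.
\]
Since $b\ge\sfd$, every particle has moved by at least this amount at time $4l+1$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:series}}

Let $\psi(r)=-\log\Prob(Q>r)$. We have $\sfq_n\ge1$, and $\sfq_n\le r$ if and only if $n\le\psi(r)$. Hence
\[
\sum_{n\ge1}\frac1{\sfq_n}=\sum_{n\ge1}\int_1^\infty\un_{\{\sfq_n\le r\}}\frac{dr}{r^2}=\int_1^\infty\frac{\lfloor\psi(r)\rfloor}{r^2}\,dr .
\]
So \eqref{eq:tail} is equivalent to $\sum_n1/\sfq_n=\infty$. Put $x_j=2^j/\sfq_{2^j}$. By Cauchy's condensation test, $\sum_n1/\sfq_n$ diverges if and only if $\sum_jx_j$ does, and $\sum_n1/a_n$ diverges if and only if $\sum_jx_j/(1+x_j)$ does. These last two series converge or diverge together.\qed

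\subsection{Proof of Lemma~\ref{lem:G}}

We have $\nabla F(z)=p\phi^{p-2}z$ and
\[
\nabla^2F(z)=p\phi^{p-2}I+p(p-2)\phi^{p-4}zz^*\le p\max(1,p-1)\phi^{p-2}I .
\]
By Assumption~\ref{as:lip}.1, the first two terms of $\cG_\eps$ add up to at most $pL\phi^{p-2}(\Lambda\Delta^2+|z|w_V(\gamma))$. Since $\phi_\eps$ is $1$-Lipschitz,
\[
|F(z+\hat g)-F(z)|\le C\big(\phi^{p-1}|\hat g|+|\hat g|^p\big),
\]
and Assumption~\ref{as:lip}.2 gives \eqref{eq:G1}. If $w_p(\gamma)\le5\eps$, then $\Delta\le6\phi$, and \eqref{eq:G2} follows.\qed

\end{document}
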